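# Optimal Work Fluctuations during Local Shortcuts To Adiabaticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-integrated work fluctuations of counterdiabatic driving are bounded below by a Bures length, which never exceeds $\pi/2$. For $N$ spins they are typically of order $\sqrt N$. We show that neither scale is the true cost of a shortcut when interactions are bounded and of finite range. In $d$ dimensions, any shortcut of duration $\tau$ that starts from a short-range correlated state and changes a local density costs at least of order $\max\{1,\sqrt{N/\tau^d}\}$. Using ancillas, we attain this bound in every dimension and at every temperature, for all targets related by a circuit of constant depth.

---

Shortcuts to adiabaticity (STA) deliver the outcome of an adiabatic process in a finite time, and it is natural to ask what they cost. Funo *et al.* [1] answered this for counterdiabatic driving (CD) [2]. They showed that CD leaves the mean work unchanged but broadens the work distribution, and that the duration times the mean excess width is at least $\hbar$ times the Bures length between the endpoints. The broadening has since been measured in a superconducting qubit [3].

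For many-body systems this relation leaves a large gap. The Bures length is at most $\pi/2$, whereas CD of $N$ spins typically costs of order $\sqrt N$. Bukov, Sels and Polkovnikov [4] conjectured that, within a fixed family of controls, no protocol beats the geodesic length of that family's ground-state manifold, which is again typically of order $\sqrt N$. Later work sharpened the Mandelstam-Tamm bound for mixed states [5] and bounded the speed of macroscopic transitions by local currents [6]. In the opposite direction, Jordan [7] showed that a Feynman clock prepared in a broad wave packet executes $G$ consecutive gates in time $O(G)$ with bounded integrated energy uncertainty. Applied block by block, with the wave packets supplied for free, this gives a cost of order $\sqrt{N/\tau}$ in any dimension.

In this Letter we determine the optimal cost over all local protocols. We first derive a work-time uncertainty relation that holds for arbitrary shortcuts and exceeds that of Ref. [1] by a factor of up to $\sqrt N$. We then construct exact shortcuts that attain it, counting the preparation and erasure of every auxiliary system. The optimal cost scales as $\sqrt{N/\tau^d}$ until $\tau$ reaches the time a signal needs to cross the sample.

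*Shortcuts to Adiabaticity by Local Driving.—* Consider $N=L^d$ qubits on a cubic lattice. The initial state is $\rho(0)=\sum_np_n|n(0)\rangle\langle n(0)|$, where $|n(0)\rangle$ are the eigenstates of $\hat H_0(\lambda_{\rm i})$. Each site may carry ancillas, initially in $|0\rangle$. A *local protocol* is a piecewise continuous Hamiltonian

$$
\hat H(t)=\sum_{{\rm diam}X\le r}\hat h_X(t),\qquad \sum_{X\ni i}\|\hat h_X(t)\|\le J ,\tag{1}
$$

with a fixed range $r\ge2$. It is a *shortcut* if it maps every occupied $|n(0)\rangle$ to the corresponding eigenstate $|n(\tau)\rangle$ of $\hat H_0(\lambda_{\rm f})$, up to a phase, and returns the ancillas to $|0\rangle$. The final work distribution is then the adiabatic one. Switching $\hat H_0$ off at the start and on at the end does not affect the eigenstates.

Define the work $W(t)$ by energy measurements at times $0$ and $t$, and let $|\psi_n(t)\rangle$ be the state evolved from $|n(0)\rangle|0\rangle$. The excess work fluctuations are the part of the variance that the first outcome does not explain:

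$$
\delta(\Delta W)^2:=\sum_np_n{\rm Var}[W(t)|n]=\sum_np_n{\rm Var}_{\psi_n(t)}\hat H(t).\tag{2}
$$

Under CD the mean work for each $n$ equals the adiabatic work [1]. By the law of total variance, Eq. (2) is then ${\rm Var}[W]-{\rm Var}[W]_{\rm ad}$, the quantity of Ref. [1]. At zero temperature it is the full work variance. Writing $\delta\Delta W$ for its square root, we define the cost

$$
\mathcal C:=\frac1\hbar\int_0^\tau\delta\Delta W\,dt=\frac{\tau\langle\delta\Delta W\rangle_\tau}{\hbar}.\tag{3}
$$

Slowing a protocol down by rescaling $\hat H$ does not change $\mathcal C$. The relation of Ref. [1] reads $\mathcal C\ge\mathcal L$ for CD, where $\mathcal L$ is the Bures length between $\rho(0)$ and $\rho(\tau)$.

*Work Fluctuations under Local Driving.—* The bound $\mathcal C\ge\mathcal L$ holds for every shortcut. Indeed, parallel transport each $|\psi_n(t)\rangle$ and form the purification $\sum_n\sqrt{p_n}|\psi_n(t)\rangle|n\rangle$. It moves with speed $\delta\Delta W/\hbar$, so by Uhlmann's theorem [8] its path length $\mathcal C$ is at least $\mathcal L$.

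To exploit locality, we assume that the initial state has a finite correlation length. For operators of norm at most one supported on $X$ and $Y$,

$$
|\langle\hat O_X\hat O_Y\rangle-\langle\hat O_X\rangle\langle\hat O_Y\rangle|\le\kappa|X||Y|\,e^{-{\rm dist}(X,Y)/\xi}.\tag{4}
$$

This covers product states, unique gapped ground states [9] and high-temperature Gibbs states [10]. Nothing is assumed about later times. Below, $c$ and $C$ denote positive constants that depend only on $d,r,\kappa,\xi$.

Let $\hat O=\sum_i\hat o_i$, where $\hat o_i$ is Hermitian, has norm at most one, and acts on the system within distance $r$ of site $i$. Let $\mu:=|\langle\hat O\rangle_\tau-\langle\hat O\rangle_0|/N$ be the change of its density. We apply the Mandelstam-Tamm inequality [11] to each $|\psi_n\rangle$, and then use the Cauchy-Schwarz inequality and concavity of the variance:

$$
\hbar\left|\frac{d\langle\hat O\rangle}{dt}\right|\le2\sum_np_n\,\Delta_n\hat H\,\Delta_n\hat O\le2\,\delta\Delta W\sqrt{{\rm Var}_{\rho(t)}\hat O}.\tag{5}
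$$

Here $\Delta_n$ is the standard deviation in $|\psi_n\rangle$. The light cone limits the last factor. As shown in Appendix A by the argument of Refs. [12,13],

$$
{\rm Var}_{\rho(t)}\hat O\le CN(1+Jt/\hbar)^d.\tag{6}
$$

Integrating Eq. (5) gives the work-time uncertainty relation

$$
\boxed{\ \frac{\tau\langle\delta\Delta W\rangle_\tau}{\hbar}\ \ge\ \max\left\{\mathcal L,\ c\,\mu\sqrt{\frac{N}{(1+J\tau/\hbar)^d}}\right\}\ }\tag{7}
$$

for any number of ancillas. Moreover $\mathcal L\ge\mu/2$, because $\mathcal L$ bounds the trace distance and $\|\hat O\|\le N$.

If Eq. (4) holds uniformly along the whole adiabatic path, Eq. (5) shows that CD costs at least $c\mu\sqrt N$ however slowly it is run. Equation (7) permits much less. Our main task is to show that this saving can be realized.

*Synchronized-clock implementation.—* Suppose that $|n(\tau)\rangle\propto\hat U|n(0)\rangle$ for all occupied $n$, where $\hat U$ consists of $D\ge1$ layers of disjoint one-qubit and nearest-neighbor gates. We prove the following.

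**(a)** Let $R$ be a power of two with $2\le R\le L$. There is a local protocol with $O(\log^2R)$ ancilla qubits per site that implements $\hat U$ exactly, restores the ancillas, and for every input state satisfies

$$
\tau\le CD\,\frac{\hbar R}{J},\qquad \mathcal C\le CD\sqrt{\frac{N}{R^d}}.\tag{8}
$$

**(b)** If $CR\log R\le L$, a number of ancilla qubits per site that depends only on $d$ suffices, with both bounds in Eq. (8) multiplied by a power of $\log(2R)$.

In (a), choose the largest $R$ allowed by the available time and combine Eq. (8) with Eq. (7). For fixed $D$ and $\mu>0$, an initial state obeying Eq. (4), and $J\tau/\hbar\ge CD$, the infimum of the cost over all local shortcuts is

$$
\boxed{\ \mathcal C_{\min}(\tau)\ \asymp\ \max\left\{1,\ \sqrt{\frac{N}{(J\tau/\hbar)^d}}\right\}\ }\tag{9}
$$

where $\asymp$ means equality up to factors independent of $N$ and $\tau$. With a bounded number of ancillas per site, Eq. (9) holds up to a power of $\log\min\{J\tau/\hbar,L\}$.

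Equation (8) requires $R^d$ gates to be applied in time $O(R)$ at bounded cost. We use $R^{d-1}$ Feynman clocks [14] in parallel. Independent clocks would add their energy variances, so we entangle them in such a way that their total energy is sharp.

A *clock* consists of a particle hopping on positions $x=0,\dots,T$ under a real tridiagonal matrix $\hat A$, together with a rotor of integer momentum $\hat k$. For a set of clocks labeled by $y$, let $\hat Q=\sum_y(\hat A_y+\hat k_y)$. Put $K=2d\log_2R$, and let $T$ be even with $\max\{R,6K\}\le T\le CRK$. Appendices B and C construct $\hat A$, with $\|\hat A\|\le3T/2$, and a state $|\Psi\rangle$ of up to $R^{d-1}$ clocks with three properties:

1. $\hat Q$ has integer spectrum, and $e^{-i\pi\hat Q}$ sends each position $x$ to $T-x$.
2. $|\Psi\rangle$ is supported on $x_y<K$ and $|k_y|\le CK^4$.
3. $\|\hat Q|\Psi\rangle\|\le C$, regardless of the number of clocks.

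Attach a gate $\hat G_{y,x}$ to the step $x-1\to x$ of clock $y$, with identity gates on the first and last $K$ steps. The gates act on other qubits than these clocks, and gates of different clocks act on disjoint qubits. Replacing $|x\rangle\langle x-1|_y$ by $|x\rangle\langle x-1|_y\otimes\hat G_{y,x}$ in $\hat Q$, and likewise for the adjoint, gives

$$
\hat Q_G=\hat S\hat Q\hat S^\dagger,\qquad \hat S=\prod_y\sum_x|x\rangle\langle x|_y\otimes\hat G_{y,x}\cdots\hat G_{y,1}.\tag{10}
$$

A *run* applies $\hbar\Omega\hat Q_G$ for a time $\pi/\Omega$, and then $\hbar\Omega\hat Q$ for the same time, with $\Omega=cJ/\hbar T$.

Let $\hat G$ be the product of all the gates, ordered along each clock. The operator $\hat S$ acts as the identity when all $x_y<K$, and as $\hat G$ when all $x_y>T-K$. By properties 1 and 2, a run therefore acts on any state $|\chi\rangle$ of the other qubits as

$$
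|\Psi\rangle|\chi\rangle\ \to\ e^{-i\pi\hat Q}|\Psi\rangle\,\hat G|\chi\rangle\ \to\ |\Psi\rangle\,\hat G|\chi\rangle .\tag{11}
$$

Throughout the run the energy variance is $\hbar^2\Omega^2{\rm Var}_\Psi\hat Q$. If $B$ independent sets of clocks run together, their variances add. By property 3,

$$
\tau_{\rm run}\le C\hbar T/J,\qquad \mathcal C_{\rm run}\le C\sqrt B.\tag{12}
$$

It remains to prepare $|\Psi\rangle$ cheaply, which we do by induction on the dimension. In each block of side $R$, one clock prepares $R$ clocks along an edge. These prepare $R^2$ clocks on a face, and so on. The last $R^{d-1}$ clocks apply $\hat U$, and the preparation is then undone. Appendix D shows that this takes $D+O(d^2)$ runs with $T=O(R)$ and $B=O(N/R^d)$, which proves Eq. (8).

*Spin reversal.—* Let $\hat H_0=-\varepsilon\sum_i(\cos\lambda\,\sigma^z_i+\sin\lambda\,\sigma^x_i)$, with $\lambda$ swept from $0$ to $\pi$. The CD term is $\hbar\dot\lambda\sum_i\sigma_i^y/2$, so $\mathcal C_{\rm CD}=\pi\sqrt N/2$ at every temperature and duration. Here $D=1$ and $\mu=2\tanh\beta\varepsilon$. By Eq. (9), CD exceeds the optimal cost by a factor of order $(J\tau/\hbar)^{d/2}$, until the optimum saturates at $\tau\sim\hbar L/J$.

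For the ground state of a chain, the optimal scaling needs no ancillas. Divide the chain into blocks of $R\ge4$ spins, and in each block apply

$$
\hat H(t)=\hbar\sum_{x=1}^Ru_x(t)\,\hat P^\downarrow_{x-1}\sigma^y_x\hat P^\uparrow_{x+1},\tag{13}
$$

omitting the projectors $\hat P$ that fall outside the block. This moves one domain wall across each block. In the spirit of Ref. [7], Appendix E gives pulses that spread the wall over the block, reverse all spins exactly, and satisfy

$$
\tau<12\hbar R/J,\qquad \mathcal C<2\pi\sqrt{N/R}.\tag{14}
$$

*Quantum critical systems.—* For the Ising chain $\hat H_0=-\sum_i(\sigma^x_i\sigma^x_{i+1}+\lambda\sigma^z_i)$, Ref. [1] found that CD across the critical point costs of order $\sqrt N$. Consider the full sweep from $\lambda=\infty$ to $\lambda=0$. The target is the uniform superposition of all $\sigma^z$ strings with an even number of down spins.

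Let $\hat G_x$ be a Hadamard gate on spin $x+1$, followed by a controlled-NOT from $x+1$ to $x$. By induction on $x$, the product $\hat G_{N-1}\cdots\hat G_1$ maps the paramagnet to the target. Apply Eq. (13) with $R=N$ to a chain of ancillas, attaching $\hat G_x$ to step $x$ as in Eq. (10). Then return the wall without gates. This crosses the transition exactly with $\mathcal C<4\pi$ in a time $\tau<24\hbar N/J$. Any local protocol needs a time linear in $N$ to prepare this cat state [12]. The divergence of the cost with $N$ can therefore be removed without changing the optimal scaling of the duration.

*Conclusion.—* We have extended the work-time uncertainty relation from CD to all local shortcuts and strengthened it to Eq. (7). We have also shown that the result is optimal, Eq. (9): each causally connected region of volume $(J\tau/\hbar)^d$ need contribute only a bounded amount to $\mathcal C^2$. The Bures bound gives the right order only for $\tau\gtrsim\hbar L/J$, the same scale that is needed to interpolate linearly between locally distinguishable, short-range correlated states [15].

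Locality alone thus does not enforce a cost of order $\sqrt N$. This does not settle the conjecture of Ref. [4], which concerns a fixed family of controls. Our general protocol leaves the adiabatic path and uses pure ancillas, and we have not optimized its constants. Whether Eq. (9) can be reached without such ancillas, at positive temperature or for $d\ge2$, remains open.

## Appendix A: Fluctuations of extensive observables

We use the Lieb-Robinson bound in the following form [12,16]. For a local protocol and any $\ell\ge0$, the Heisenberg operator $\hat o_i(t)$ is within $c_0e^{vt-\ell}$ in norm of an operator of norm at most one, supported within distance $\ell$ of $i$. The constants $c_0$ and $\hbar v/J$ depend only on $d$ and $r$, and not on the local dimensions.

Adding ancillas in a product state preserves Eq. (4). For two sites at distance $z>6vt$, take $\ell=z/3$. Then

$$
|{\rm Cov}(\hat o_i(t),\hat o_j(t))|\le4c_0e^{-z/6}+\kappa(1+2z/3)^{2d}e^{-z/3\xi},
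$$

whose sum over $j$ is bounded by a constant. At most $(1+12vt)^d$ sites have $z\le6vt$, and each contributes at most one. Summing over $i$ gives Eq. (6).

## Appendix B: A clock with a slow start

We use a standard fact from the theory of perfect state transfer [17,18]. Any $T+1$ distinct real numbers are the spectrum of a real symmetric tridiagonal matrix $\hat A$ that is invariant under $x\to T-x$ and has positive off-diagonal entries. Its eigenvectors $|\nu\rangle$, ordered by eigenvalue, alternate in parity under this reflection. The weights $\gamma_\nu=|\langle0|\nu\rangle|^2$ are proportional to $1/|p'(\nu)|$, where $p$ is the characteristic polynomial.

Put $n_0=T/2-2K\ge K$ and choose the spectrum

$$
\{3a:\ a\in\mathbb Z,\ |a|\le n_0\}\ \cup\ \{\nu\in\mathbb Z:\ |\nu|<3K,\ 3\nmid\nu\}.
$$

It has $2n_0+1+4K=T+1$ elements, and $\|\hat A\|\le3T/2$. All gaps equal $1$ or $3$, so $(-1)^\nu$ alternates and $e^{-i\pi\hat A}$ is the reflection up to a sign. This proves property 1.

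The extra eigenvalues near zero concentrate the weights. For $\nu=3a$ with $|\nu|\ge6K$,

$$
\gamma_\nu\le\frac{\gamma_\nu}{\gamma_0}=\frac{(n_0!)^2}{(n_0+a)!(n_0-a)!}\prod_{\substack{0<j<3K\\3\nmid j}}\frac{j^2}{\nu^2-j^2}\le9^{-K}\Big(\frac{6K}{\nu}\Big)^{4K}.
$$

Here the first factor is at most one, and each of the $2K$ factors in the product is at most $12K^2/\nu^2$. Hence

$$
\sum_\nu\gamma_\nu\nu^{2K}\le(6K)^{2K}\Big[1+2\cdot9^{-K}\sum_{a\ge2K}\Big(\frac{2K}a\Big)^2\Big]\le2(6K)^{2K}.\tag{B1}
$$

Markov's inequality gives

$$
\sum_{|\nu|>12K}\gamma_\nu\le2\cdot4^{-K}.\tag{B2}
$$

A polynomial in $\hat A$ of degree below $K$ maps $|0\rangle$ into the span of the positions $x<K$. The Taylor remainder of $e^{-i\theta\nu}$ is at most $|\theta\nu|^K/K!$. Thus, for $|\theta|\le\theta_0:=1/(12e)$, Eq. (B1) yields

$$
\|\mathbb 1_{x\ge K}\,e^{-i\theta\hat A}|0\rangle\|\le\sqrt2\,\frac{(6K|\theta|)^K}{K!}\le\sqrt2\,2^{-K}.\tag{B3}
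$$

## Appendix C: Synchronized states

Arrange $b\le R^{d-1}$ clocks in a rooted tree of depth at most $K$, in which each vertex has at most $K$ children. Denote the root by $o$ and the parent of $y$ by $\bar y$. Rotor states are functions on the circle $\theta\in[-\pi,\pi)$, with $\hat k=-i\partial_\theta$.

**Rotors.** Let $\varphi(\theta)\propto\exp[-1/(1-4\theta^2/\theta_0^2)]$ be the normalized bump function supported on $|\theta|\le\theta_0/2$. Its Fourier transform at frequency $\omega$ is bounded by $Ce^{-c\sqrt{|\omega|}}$.

Obtain $\phi_0$ from $\varphi(\theta)$, and $\phi_1$ from $\sqrt K\varphi(K\theta)$, by deleting the Fourier components with $|k|>m$ and normalizing. For a suitable integer $m=O(K^3)$, the deleted parts have norm at most $2^{-K}$. Then $\|\hat k\phi_0\|\le C$. Also, $|\phi_0|^2$ and $|\phi_1|^2$ have weight at most $2\cdot4^{-K}$ outside $|\theta|\le\theta_0/2$ and $|\theta|\le\theta_0/2K$, respectively. Define

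$$
\Phi_0=\phi_0(\theta_o)\prod_{y\ne o}\phi_1(\theta_y-\theta_{\bar y}).
$$

This state is built from the root downward by the *copy isometry*

$$
|k\rangle_{\bar y}\ \mapsto\ \sum_{|q|\le m}\tilde\phi_1(q)\,|k-q\rangle_{\bar y}|q\rangle_y ,\tag{C1}
$$

where $\tilde\phi_1$ denotes Fourier coefficients. At every stage $|k_y|\le(K+1)m$.

The map (C1) conserves the total momentum, so $\|\sum_y\hat k_y\Phi_0\|=\|\hat k\phi_0\|\le C$. Under $|\Phi_0|^2$, the root angle and the increments along the edges are independent. A union bound along the path from the root gives

$$
{\rm Prob}(|\theta_y|>\theta_0)\le2(K+1)4^{-K}.\tag{C2}
$$

**Particles.** We attach a particle to each rotor with the isometry

$$
(\hat Vf)(\theta)=f(\theta)\,e^{-i\theta\hat A}|0\rangle,\qquad \hat V|k\rangle=\sum_\nu\langle\nu|0\rangle\,|k-\nu\rangle|\nu\rangle ,
$$

in which the rotor serves as an energy ladder, as in Ref. [19]. Since $(\hat k+\hat A)\hat V=\hat V\hat k$, the state $\Phi=\hat V^{\otimes b}\Phi_0$ satisfies $\|\hat Q\Phi\|\le C$.

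**Truncation.** Restrict $\hat V$ to $|k|\le(K+1)m$. Let $\hat\Pi$ project onto $x<K$ and $|k|\le k_*$, where $k_*:=(K+1)m+12K=O(K^4)$. Equations (B3) and (C2) control the weight at $x\ge K$, and Eq. (B2) controls the weight at $|k|>k_*$. Together they give

$$
\|(1-\hat\Pi_y)\hat V_y\Phi_0\|\le C\sqrt K\,2^{-K}.
$$

Write the polar decomposition $\hat\Pi\hat V=\hat V'|\hat\Pi\hat V|$, with $\hat V'$ extended to an isometry into the range of $\hat\Pi$. Using $(1-t)^2\le1-t^2$ on $[0,1]$, we have for every $f$

$$
\|(\hat V'-\hat V)f\|\le\|(1-|\hat\Pi\hat V|)f\|+\|(1-\hat\Pi)\hat Vf\|\le2\|(1-\hat\Pi)\hat Vf\|.
$$

We define $\Psi:=\hat V'^{\otimes b}\Phi_0$, which has property 2 exactly. Replacing one factor at a time gives $\|\Psi-\Phi\|\le Cb\sqrt K\,2^{-K}$.

Both states are supported on $|k_y|\le k_*+3T/2$, where $\hat Q$ has norm at most $b(k_*+3T)$. Since $2^{-K}=R^{-2d}$ and $T\le CRK$,

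$$
\|\hat Q\Psi\|\le C+CR^{2d-2}\sqrt K\,(k_*+3T)R^{-2d}\le C'.
$$

This proves property 3. The truncation affects only the variance, and Eq. (11) remains exact. Since $\hat Q$ conserves each $k_y$, the physical rotors are registers with $2k_*+1$ levels.

## Appendix D: Lattice realization

**Version (a).** Cover the lattice by $B\le2^dN/R^d$ cubic blocks of side $R$, with each site in at most $2^d$ blocks. Blocks have separate ancillas and follow the same schedule.

In a block with coordinates $\{0,\dots,R-1\}^d$, let $F_j$ be the set of sites whose last $d-j$ coordinates vanish. For $j=0,\dots,d-1$, *level* $j$ has one clock for each $y\in F_j$, on ancillas of its own. The rotor sits at $y$. The particle makes $3K$ internal steps at $y$, then $R-1$ hops in direction $j+1$, then $3K+1$ internal steps at the last site. Thus $T=R+6K$. Positions on the same site are levels of one ancilla, which also has an empty level. The tracks of level $j$ are disjoint and cover $F_{j+1}$.

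Each hop can carry a gate on the two sites it joins, or a gate on the site it reaches and one neighbor of that site. For the first site of a track, such a gate is carried by step $3K$. All terms of $\hat Q_G$ then have diameter at most two and norm $O(T)$, since $k_*\le CR\le CT$. Each site lies in a bounded number of terms, so $\Omega=cJ/\hbar T$ respects Eq. (1). A level that is not running has zero Hamiltonian.

We prepare the levels in increasing order. The tree for level $j$ starts at the origin and grows in directions $i=1,\dots,j$ in turn. On each line in direction $i$ that starts in $F_{i-1}$, the parent of the coordinate $z\ge1$ is $z$ with its lowest nonzero binary digit removed. The depth and the number of children are at most $j\log_2R\le K$. Edges of equal length on a line are disjoint, so at most $\log_2R$ edges cross any bond. The preparation has three steps.

1. Prepare $\phi_0$ at the origin by a directly applied on-site gate.
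2. For $i=1,\dots,j$, perform one run of level $i-1$. The gate on the hop $z\to z+1$ creates the children of the rotor at $z$ in direction $i$ by Eq. (C1). It then moves all rotors in transit to $z+1$, depositing the one destined for that site.
3. Apply $\hat V'$ on all of $F_j$ by one run of level $j-1$, or directly if $j=0$.

A site holds $O(\log R)$ registers of $O(\log K)$ qubits, which gives the stated ancilla count. A direct gate has a generator of norm at most $\pi$. Applied in all blocks at once, it takes time $O(\hbar/J)$ and costs at most $\pi\sqrt B$, because the ancillas of different blocks are uncorrelated. By Eq. (11), each run restores its own level exactly, so Eq. (12) applies to every run.

Next, each layer of $\hat U$ is applied by one run of level $d-1$, whose tracks cover the block. Each gate is assigned to one of its sites in one block.

Finally, we apply the preparation Hamiltonian with its sign and time order reversed. The ancillas retrace their path to $|0\rangle$ at the same cost. In total there are $D+O(d^2)$ runs and $O(d)$ direct gates, which proves (a).

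**Version (b).** Replace each site of a block by a cubic cell of side $w$, the smallest even integer with $w^d>K$. A track tours each of its cells along a spanning tree, in $2(w^d-1)$ steps. It then proceeds straight to the corner of the next cell, in $w$ steps. The first and last cells are toured once more, without gates. Then $T$ is even and $\max\{R,6K\}\le T\le CRK$.

Each position $x$ is now a qubit on the site visited, and $|x\rangle$ is the state in which only that qubit is excited. Rotors are stored in binary in $O(\log K)$ qubits of a cell, so $\hat k$ is a sum of one-qubit terms of norm $O(k_*)$. Every site holds a bounded number of ancilla qubits. One run can still apply any layer of disjoint nearest-neighbor gates in the cells it covers.

The preparation of $\phi_0$, the map (C1), and $\hat V'$ each act within one cell. Each is an isometry between spans of ${\rm poly}(K)$ basis states of $O(K)$ qubits. It is therefore a product of ${\rm poly}(K)$ two-level unitaries, and hence exactly a circuit of ${\rm poly}(K)$ nearest-neighbor gates [20]. We apply these circuits in all cells in parallel with ${\rm poly}(K)$ runs. For the roots and for level $0$ we apply them directly.

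To transport rotors, we treat the edges of each line in order of decreasing length. Edges of one length are disjoint. One run therefore moves one qubit along each of them, by successive swaps on an auxiliary row of qubits beside the straight part of the track. The whole protocol uses $D+{\rm poly}(K)$ runs and ${\rm poly}(K)$ direct gates, which proves (b).

## Appendix E: Domain-wall pulses

Let $|x\rangle$ be the state of a block with its first $x$ spins down and the rest up. Equation (13) preserves the span of these states, and their amplitudes obey $\dot a_x=u_xa_{x-1}-u_{x+1}a_{x+1}$, with $u_0=u_{R+1}=0$.

Let $f(s)=(2/R)\sin^2(\pi s/R)$ on $[0,R]$ and $f=0$ elsewhere, and put $v_0=J/6\hbar$. Partition the real line into $I_0=(-\infty,0]$, $I_x=[x-1,x]$ for $0<x<R$, and $I_R=[R-1,\infty)$. Define

$$
a_x^2=\int_{I_x}f(v_0t-y)\,dy,\qquad u_x=\frac{v_0f(s)}{2a_{x-1}a_x},\qquad s=v_0t-x+1,
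$$

with $a_x\ge0$, and with $u_x=0$ where $f(s)=0$. Differentiating $a_x^2$ verifies the equation of motion. We have $a_0=1$ at $t=0$, and $a_R=1$ at $\tau=(2R-1)/v_0$.

To bound the couplings, note that $a_x^2\ge\int_{s-1}^sf$ and $a_{x-1}^2\ge\int_s^{s+1}f$, and that $\sqrt f$ is concave on $[0,R]$.

- For $1\le s\le R-1$, both integrals are at least $f(s)/3$, so $u_x\le3v_0/2$.
- For $0<s<1$, they are at least $sf(s)/3$ and $f(1)/3$, respectively. Since $f(s)/f(1)\le\pi^2s^2/8$ for $R\ge4$, we get $u_x\le2v_0$.
- The range $R-1<s<R$ follows by symmetry.

Each site lies in at most three terms, so Eq. (1) holds.

The amplitudes are real, so the energy variance of a block is $\hbar^2\sum_x\dot a_x^2$. The Cauchy-Schwarz inequality on each $I_x$ gives

$$
\sum_x\dot a_x^2\le v_0^2\int\Big(\frac{d\sqrt f}{ds}\Big)^2ds=\frac{\pi^2v_0^2}{R^2}.
$$

Adding the variances of the $N/R$ blocks and integrating over time proves Eq. (14).
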